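\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathfrak{X}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\Lie}{\mathcal{L}}

\begin{document}
\title[Formal equivalence by a single flow]{Formal equivalence around Poisson submanifolds by a single flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of M\u{a}rcu\c{t} says that two Poisson structures with the same first jet along an embedded Poisson submanifold $P\subset M$ are formally isomorphic along $P$, provided that certain second cohomology groups of the Lie algebroid $T^*_PM$ vanish. We give a short, self-contained proof. The isomorphism is the time-one flow of a vector field whose Taylor coefficients are found one at a time. A formula for the variation of a flow replaces the theory of Maurer--Cartan elements in complete graded Lie algebras on which the original argument rests.
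\end{abstract}
\maketitle

\section{Introduction}

A bivector field $\pi$ on a manifold $M$ is a \textbf{Poisson structure} if the bracket $\{f,g\}:=\pi(df,dg)$ satisfies the Jacobi identity. An embedded submanifold $P\subset M$ is a \textbf{Poisson submanifold} if all the Hamiltonian vector fields $\{f,\cdot\}$ are tangent to it. The first jet of $\pi$ along $P$ then determines a Lie algebroid structure on $A_P:=T^*_PM$, and representations of $A_P$ on the symmetric powers $\Sym^k(TP^\circ)$ of the conormal bundle. The main theorem of \cite{Ma} gives a condition under which this first jet determines the infinite jet, up to a diffeomorphism.

\begin{theorem}[M\u{a}rcu\c{t}]\label{main}
Let $P\subset M$ be an embedded Poisson submanifold of two Poisson structures $\pi_1$ and $\pi_2$ on $M$. Suppose that $j^1_{|P}\pi_1=j^1_{|P}\pi_2$, and that the Lie algebroid $A_P$ defined by this jet satisfies
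\[H^2(A_P;\Sym^k(TP^\circ))=0\quad\text{for all }k\geq 2.\]
Then there is a diffeomorphism $\psi:\mathcal U\to\mathcal V$ between open neighborhoods of $P$ such that
\[\psi_{|P}=\mathrm{id}_P,\qquad d\psi_{|T_PM}=\mathrm{id}_{T_PM},\qquad j^\infty_{|P}(\psi^*\pi_2)=j^\infty_{|P}\pi_1.\]
\end{theorem}

The purpose of this note is to give a simpler proof. We look for $\psi$ as the time-one flow $\phi_X$ of a vector field $X$ with $j^1_{|P}X=0$, and study the error
\[R(X):=\phi_X^*\pi_2-\pi_1.\]
Suppose that we \emph{add} to $X$ a vector field $Y$ which vanishes to order $k$ along $P$. The terms of $R(X)$ of order less than $k$ do not change, and the term of order $k$ changes by minus the coboundary of the leading term of $Y$, whatever $X$ is (Lemma \ref{flow}). This one fact gives both the inductive step and the passage to the limit. The only limit to be taken is a sum of vector fields, for which Borel's lemma suffices.

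\subsection*{Some related results}

Removing the error order by order, with obstructions in a second cohomology group, is how Weinstein \cite{We} proved formal linearization at a zero of $\pi$ with semisimple isotropy; see also the survey \cite{FMo}. As reported in \cite{Ma}, Itskov, Karasev and Vorobjev \cite[Theorem 7.1]{IKV} stated the version of Theorem \ref{main} in which $P$ is a compact symplectic leaf and each finite order has its own diffeomorphism. Equivalence on an actual neighborhood of $P$ is obtained in \cite{MaR,FMa}, under compactness and integrability assumptions.

The only proof of the full statement known to us is that of \cite{Ma}, presented again in \cite{MaT}. It passes to a completed graded Lie algebra of multivector fields, where the successive corrections are \emph{composed}. This requires homotopy operators, the Campbell--Hausdorff group and continuity estimates for its action, the convergence of an infinite product, and a lemma which realizes formal exponentials by diffeomorphisms. None of these is needed below. Related abstract results on gauge equivalence can be found in \cite[Appendix A]{ACD} and \cite{Em}.

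Three ingredients are shared with \cite{Ma}, and we prove each of them here: the comparison of the Poisson and algebroid differentials (Lemma \ref{chain}), the fact that the leading error is a cocycle (Lemma \ref{cocycle}), and Borel's lemma. Solving order by order for a single generating vector field is an old device in perturbation theory, due to Hori \cite{Ho}, and formula \eqref{duhamel} is the classical variation of constants formula. What this note adds is the observation that these two tools suffice for the rest of the proof.

\section{The first order data and leading terms}

Since $P$ is embedded, it is closed in some open neighborhood, and we replace $M$ by that neighborhood. Functions and multivector fields need only be defined near $P$, and two of them are identified if they agree near $P$. For a $q$-vector field $W$ we write $W(f_1,\dots,f_q)$ instead of $W(df_1,\dots,df_q)$. An \textbf{adapted chart} is a chart $(x,y)$ in which $P=\{y=0\}$.

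\subsection*{The restricted algebroid}

Let $\pi$ be a Poisson structure with Poisson submanifold $P$. The anchor $\rho$ and the bracket of $A_P$ are determined by
\[\rho(df_{|P})=\{f,\cdot\}_{|P},\qquad [df_{|P},dg_{|P}]=d\{f,g\}_{|P}.\]
A section $\alpha$ of $A_P$ acts on functions on $P$ by $\nabla_\alpha h=\rho(\alpha)h$, on sections of $TP^\circ$ by $\nabla_\alpha\eta=[\alpha,\eta]$, and on sections of $\Sym^k(TP^\circ)$ by the Leibniz rule. The groups $H^q(A_P;\Sym^k(TP^\circ))$ are the cohomology groups of the complex
\[\Omega^q_k:=\Gamma\big(\Lambda^qT_PM\otimes\Sym^k(TP^\circ)\big),\]
whose differential is
\begin{equation}\label{koszul}
\begin{split}
d_\nabla\omega(\alpha_0,\dots,\alpha_q)={}&\sum_i(-1)^i\,\nabla_{\alpha_i}\big(\omega(\dots,\widehat{\alpha}_i,\dots)\big)\\
&+\sum_{i<j}(-1)^{i+j}\,\omega([\alpha_i,\alpha_j],\dots,\widehat{\alpha}_i,\dots,\widehat{\alpha}_j,\dots).
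\end{split}
\end{equation}
These formulas involve only $j^1_{|P}\pi$. In particular, the structures $\pi_1$ and $\pi_2$ of Theorem \ref{main} give the same operator $d_\nabla$.

\subsection*{Leading terms}

Let $\X^q_k$ be the space of $q$-vector fields which \textbf{vanish to order $k$} along $P$, meaning that all derivatives of order less than $k$ of their coefficients are zero on $P$. By Taylor's formula, these are the fields which in adapted charts have the form $W=\sum_{|a|=k}y^aW_a$. The \textbf{leading term} of such a field is
\[\sigma_k(W):=\sum_{|a|=k}(W_a)_{|P}\otimes(dy)^a\in\Omega^q_k.\]
It does not depend on the choices made. Indeed, regarding elements of $\Sym^k(TP^\circ)$ as polynomials on $T_PM$, we have
\begin{equation}\label{limit}
\sigma_k(W)(\dot c(0))=\lim_{s\to0}s^{-k}\,W_{c(s)}
\end{equation}
for every curve $c$ in $M$ with $c(0)\in P$. We record two properties.

\begin{itemize}
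\item[(a)] The map $\sigma_k:\X^q_k\to\Omega^q_k$ is onto, with kernel $\X^q_{k+1}$. This is clear in an adapted chart, and local preimages can be glued by a partition of unity.
\item[(b)] Call a diffeomorphism $\theta$ between neighborhoods of $P$ \textbf{tangent to the identity} if $\theta_{|P}=\mathrm{id}_P$ and $d\theta_{|T_PM}=\mathrm{id}_{T_PM}$. Such a $\theta$ preserves $\X^q_k$, and $\sigma_k(\theta^*W)=\sigma_k(W)$. This follows from \eqref{limit}, because $\theta\circ c$ and $c$ have the same initial velocity, and $d\theta_{c(s)}\to\mathrm{id}$ as $s\to0$.
\end{itemize}

Recall that the Poisson differential of a $q$-vector field $W$ is given by
\begin{equation}\label{poisson}
\begin{split}
d_\pi W(f_0,\dots,f_q)={}&\sum_i(-1)^i\,\{f_i,W(\dots,\widehat{f}_i,\dots)\}\\
&+\sum_{i<j}(-1)^{i+j}\,W(\{f_i,f_j\},\dots,\widehat{f}_i,\dots,\widehat{f}_j,\dots).
\end{split}
\end{equation}
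For a vector field $Y$, this says that $d_\pi Y=-\Lie_Y\pi$.

\begin{lemma}\label{chain}
If $W\in\X^q_k$, then $d_\pi W\in\X^{q+1}_k$ and $\sigma_k(d_\pi W)=d_\nabla\sigma_k(W)$.
\end{lemma}

\begin{proof}
Work in an adapted chart, and let $f,g$ be functions. Since $\{f,\cdot\}$ is tangent to $P$, the functions $\{f,y_i\}$ vanish on $P$. By the definition of $\nabla$,
\[\{f,g\}_{|P}=\nabla_{df}(g_{|P}),\qquad d\{f,y_i\}_{|P}=\nabla_{df}(dy_{i|P}).\]
Every function $u\in\X^0_k$ is a sum of products $g\,y_{i_1}\cdots y_{i_k}$, so the Leibniz rule gives
\[\{f,u\}\in\X^0_k,\qquad\sigma_k(\{f,u\})=\nabla_{df}\,\sigma_k(u).\]
Hence every term of \eqref{poisson} lies in $\X^0_k$, and $\sigma_k$ sends it to the corresponding term of \eqref{koszul}, with $\omega=\sigma_k(W)$ and $\alpha_i=df_{i|P}$.
\end{proof}

\section{The formal equivalence theorem}

In the next two lemmas, $\pi$ is a Poisson structure with Poisson submanifold $P$, and $k\geq2$.

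\subsection*{The leading term of the error}

\begin{lemma}\label{cocycle}
If $W\in\X^2_k$ and $\pi+W$ is Poisson, then $d_\nabla\sigma_k(W)=0$.
\end{lemma}

\begin{proof}
Subtracting the Jacobi identity of $\pi$ from that of $\pi+W$ leaves
\[d_\pi W(f,g,h)=-W(f,W(g,h))-W(g,W(h,f))-W(h,W(f,g)).\]
The right side vanishes to order $k+(k-1)\geq k+1$. Thus $\sigma_k(d_\pi W)=0$, and Lemma \ref{chain} applies.
\end{proof}

\subsection*{Adding a term to a vector field}

Let $X\in\X^1_2$, with flow $\phi^t_X$. Since $X$ vanishes on $P$, the points of $P$ are fixed for all time, so $\phi_X^t$ is defined for all $|t|\leq1$ on a neighborhood of $P$. Since the first derivatives of $X$ also vanish on $P$, each $\phi^t_X$ is tangent to the identity. We write $\phi_X:=\phi^1_X$.

\begin{lemma}\label{flow}
If $X\in\X^1_2$ and $Y\in\X^1_k$, then
\[\phi_{X+Y}^*\pi-\phi_X^*\pi\in\X^2_k,\qquad\sigma_k(\phi_{X+Y}^*\pi-\phi_X^*\pi)=-d_\nabla\sigma_k(Y).\]
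\end{lemma}

\begin{proof}
The maps $\theta_t:=\phi_X^{1-t}\circ\phi_{X+Y}^{t}$, for $0\leq t\leq1$, are defined on a common neighborhood of $P$, are tangent to the identity, and join $\phi_X$ to $\phi_{X+Y}$. As $X$ is invariant under its own flow,
\[\frac{d}{dt}\theta_t=Y_t\circ\theta_t,\qquad\text{where } Y_t:=-X+(\phi_X^{1-t})_*(X+Y)=(\phi_X^{t-1})^*Y.\]
Therefore
\begin{equation}\label{duhamel}
\phi_{X+Y}^*\pi-\phi_X^*\pi=\int_0^1\theta_t^*(\Lie_{Y_t}\pi)\,dt=-\int_0^1\theta_t^*(d_\pi Y_t)\,dt.
\end{equation}
By (b) and Lemma \ref{chain}, the field $\theta_t^*(d_\pi Y_t)$ lies in $\X^2_k$, and its leading term is
\[\sigma_k(\theta_t^*(d_\pi Y_t))=\sigma_k(d_\pi Y_t)=d_\nabla\sigma_k(Y_t)=d_\nabla\sigma_k(Y).\]
This does not depend on $t$, and integrating gives the result.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}

For $X\in\X^1_2$, let $R(X):=\phi_X^*\pi_2-\pi_1$. We construct vector fields $X_2,X_3,\ldots\in\X^1_2$ such that
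\[R(X_k)\in\X^2_k,\qquad X_{k+1}-X_k\in\X^1_k.\]
The first jets of $\pi_1$ and $\pi_2$ agree, so we can start with $X_2=0$. Suppose that $X_k$ is given. Since $\pi_1+R(X_k)=\phi_{X_k}^*\pi_2$ is Poisson, $\sigma_k(R(X_k))$ is a cocycle by Lemma \ref{cocycle}. By the hypothesis on $H^2$ and by (a), it equals $d_\nabla\sigma_k(Y_k)$ for some $Y_k\in\X^1_k$. Put $X_{k+1}:=X_k+Y_k$. Lemma \ref{flow}, applied to $\pi_2$, shows that $R(X_{k+1})\in\X^2_k$ and that
\[\sigma_k(R(X_{k+1}))=\sigma_k(R(X_k))-d_\nabla\sigma_k(Y_k)=0.\]
Hence $R(X_{k+1})\in\X^2_{k+1}$, which completes the induction.

By Borel's lemma (see the Appendix), there is a vector field $X$ such that $X-X_k\in\X^1_k$ for all $k\geq2$. In particular $X\in\X^1_2$. Applying Lemma \ref{flow} once more, now to $X_k$ and $X-X_k$, we get $R(X)-R(X_k)\in\X^2_k$. So $R(X)\in\X^2_k$ for every $k$, that is, $j^\infty_{|P}(\phi_X^*\pi_2)=j^\infty_{|P}\pi_1$. The diffeomorphism $\psi:=\phi_X$ is tangent to the identity, and so it has all the required properties.\qed

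\begin{remark}
If the groups $H^2(A_P;\Sym^k(TP^\circ))$ vanish only for $2\leq k\leq n$, the induction still produces $X_{n+1}$, whose time-one flow identifies the $n$-jets of $\pi_1$ and $\pi_2$ along $P$.
\end{remark}

\section*{Appendix: Borel's lemma along a submanifold}

For completeness we include the usual proof of the classical statement used above.

\medskip
\noindent\textbf{Borel's lemma.} \emph{Let $P\subset M$ be a closed embedded submanifold, and let $Y_k\in\X^1_k$ for $k\geq2$. Then there is a vector field $X$ on $M$ such that $X-\sum_{2\leq j<k}Y_j\in\X^1_k$ for all $k\geq2$.}

\begin{proof}
Multiplying each $Y_k$ by a function equal to $1$ near $P$, we may assume that it is defined on all of $M$. By a locally finite partition of unity, it is enough to treat the case where all the $Y_k$ are supported in one compact subset $K$ of an adapted chart $(x,y)$, and to find $X$ supported in $K$.

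Let $\chi(y)$ be a compactly supported smooth function equal to $1$ near $y=0$. On the support of $\chi(y/\varepsilon)$, the derivatives of $Y_k$ of order $j<k$ are $O(\varepsilon^{k-j})$, while the derivatives of $\chi(y/\varepsilon)$ of order $i$ are $O(\varepsilon^{-i})$. So the $C^{k-1}$-norm of $\chi(y/\varepsilon)Y_k$ is $O(\varepsilon)$. Choose $\varepsilon_k>0$ for which this norm is at most $2^{-k}$. Then
\[X:=\sum_{k\geq2}\chi(y/\varepsilon_k)\,Y_k\]
converges in every $C^r$-norm and can be differentiated term by term. Its $k$-th term agrees with $Y_k$ near $P$, and the claim follows.
\end{proof}

\end{document}
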